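\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\EU}{E_1^{\cup}}
\newcommand{\pa}[1]{\langle #1\rangle}

\title{A short proof of the characterisation of $g_B$-perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vertex colouring game $g_B$, Alice and Bob alternately extend a proper partial colouring of a graph. Bob moves first, and Alice wins if the colouring is completed. A graph is \emph{$g_B$-perfect} if she can win on each induced subgraph $H$ with $\omega(H)$ colours. Andres and Lock characterised these graphs by fifteen forbidden induced subgraphs and by nine explicit classes. We give a short proof of their full theorem. The structure is read off from the ways in which a vertex can attach to an induced path on four vertices. The nine strategies for Alice are replaced by one, which rests on the fact that in a $g_B$-perfect graph every maximal stable set of size other than two meets every induced $P_4$ and $C_4$.
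\end{abstract}

\section{Introduction}
\subsection{The vertex colouring game}
The colouring game of \citet{bodlaender} is played by Alice and Bob on a finite simple graph with a fixed set of colours. A colour is \emph{available} at an uncoloured vertex if no neighbour carries it, and a move gives some uncoloured vertex an available colour. The players alternate and may not pass. Bob wins if an uncoloured vertex becomes \emph{blocked}, meaning that no colour is available at it. Alice wins if all vertices get coloured.

The version in which Bob starts is called $g_B$. Following \citet{andres4}, we call a graph \emph{$g_B$-perfect} if, on each of its induced subgraphs $H$, Alice can win $g_B$ with $\omega(H)$ colours. Here $\omega$ is the clique number, so fewer colours never suffice.

\subsection{Motivation}
\citet{andres1} characterised game-perfectness for three other versions of the game, and for $g_B$ on disconnected graphs. In all these cases the path $P_4$ and the cycle $C_4$ are forbidden. Connected $g_B$-perfect graphs may contain both, and their characterisation, due to \citet{lock} and \citet{AL}, is much more involved. It has since been applied to edge colouring games by \citet{AF}.

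The proof of \citet{AL} decomposes the graph along a dominating edge, supplied by a theorem of \citet{cozzens}. Twenty lemmas about this decomposition lead to a six-part case analysis with many subcases. Each of the nine resulting classes then receives its own strategy for Alice, in some cases with several phases, and the authors remark that they know of no way to unify these strategies further. We are not aware of any later proof.

\subsection{Our results}
We give a new proof of the following theorem. The classes $E_i$ and the graphs $F_i$ are defined in Sections~\ref{sec:classes} and~\ref{sec:forbidden}.

\begin{theorem}[\citet{AL}]\label{thm:main}
The following conditions on a graph $G$ are equivalent.
\begin{enumerate}[(i)]
\item $G$ is $g_B$-perfect.
\item None of $F_1,\dots,F_{15}$ is an induced subgraph of $G$.
\item $G$ belongs to one of the classes $\EU,E_2,\dots,E_9$.
\end{enumerate}
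\end{theorem}

\begin{proof}[Proof (overview)]
Proposition~\ref{prop:bob} gives (i) $\Rightarrow$ (ii). Lemmas~\ref{lem:cograph}--\ref{lem:dragon} and Observation~\ref{obs:shapes} give (ii) $\Rightarrow$ (iii). Lemma~\ref{lem:hereditary} and Proposition~\ref{prop:alice} give (iii) $\Rightarrow$ (i).
\end{proof}

The simplification lies in the two long implications. For (ii) $\Rightarrow$ (iii) we fix an induced $P_4$ instead of an edge. Up to symmetry a vertex can attach to it in only five ways, and four lemmas suffice to obtain the structure.

For (iii) $\Rightarrow$ (i), Alice follows the same rule in all classes: she repeats Bob's colour. When the colour is new, she places it so that the clique number of the uncoloured graph drops. This is possible except in two explicit situations, each decided within two rounds. When the colour is old and she cannot repeat it, its class is a maximal stable set of odd size. We show that the uncoloured graph then lies in $\EU$, where it no longer matters whose turn it is.

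We assume no earlier result about the game. The only results used without proof are the following two classical ones.

\begin{theorem}[\citet{seinsche}]\label{thm:seinsche}
A connected graph with at least two vertices and no induced $P_4$ is the join of two non-null graphs.
\end{theorem}

\begin{theorem}[K\H{o}nig; cf.~\citet{lovasz}]\label{thm:konig}
If $G$ is the complement of a bipartite graph, then $G$ has a proper colouring with $\omega(G)$ colours.
\end{theorem}

Several ingredients are adapted from \citet{AL}: the tabular check of heredity, Bob's play on $F_{10},\dots,F_{15}$, the ``equal or disjoint'' step in Lemma~\ref{lem:nodragon}, and the endgames in Lemmas~\ref{lem:settled} and~\ref{lem:exceptions}(a). These endgames correspond to results of \citet{andres1,andres4}. Repeating Bob's colour is a familiar device. Andres and Lock use it in most of their strategies, together with Theorem~\ref{thm:konig} in the case of $E_5$, and \citet{OTZ} use it on complete multipartite graphs. Studying a class through the one-vertex extensions of $P_4$ is also standard; see \citet{BDLM}.

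\subsection{Organisation}
Section~\ref{sec:classes} describes the classes and Section~\ref{sec:forbidden} treats the forbidden graphs. The structure is derived in Sections~\ref{sec:decomposition} and~\ref{sec:cases}, and Alice's strategy in Section~\ref{sec:alice}. Section~\ref{sec:further} raises a question.

\section{Notation and the classes $E_1$ to $E_9$}\label{sec:classes}
All subgraphs are induced, and we identify a vertex set with the subgraph it induces. We write $K_n$ and $I_n$ for the complete and the edgeless graph on $n$ vertices. For graphs, $\cup$ is the disjoint union and $\vee$ is the join. A set is \emph{complete} to another if all edges between them are present, and \emph{anticomplete} to it if none is. A vertex is \emph{dominating} if it is adjacent to all other vertices.

For disjoint graphs $W,X,Y,Z,T$ we use three constructions.
\begin{itemize}
\item $\pa{W,X,Y,Z}$ arises from $W\cup X\cup Y\cup Z$ by making $W$ complete to $X$, $X$ to $Y$, and $Y$ to $Z$. These are its four \emph{parts}; $W,Z$ are the \emph{ends} and $X,Y$ are the \emph{inner parts}.
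\item $\pa{W,X,Y,Z\mid T}$ has in addition the graph $T$, complete to $X$ and $Y$ and anticomplete to $W$ and $Z$.
\item $\pa{W,X,Y,Z}^+$ has instead one extra vertex, the \emph{apex}, complete to $W$, $Y$ and $Z$ and anticomplete to $X$.
\end{itemize}
An \emph{ear graph} is a graph $K_a\vee(K_b\cup K_c)$ with $a,b,c\ge0$.

\citet{AL} specify the $E_i$ and $F_i$ by drawings. We use formulas, worked out from the adjacencies described in their text. Parameters are positive integers unless we say otherwise.
\begin{description}
\item[$E_1$:] $K_1\vee(H_0\cup H_1\cup\dots\cup H_k)$, where $k\ge0$, $H_0$ is an ear graph and $H_1,\dots,H_k$ are cliques. The vertex of $K_1$ is the \emph{centre}. A graph is in $\EU$ if each of its components is in $E_1$.
\item[$E_2$:] $\pa{K_1,K_1,K_1,K_1\mid K_a\vee(K_b\cup K_c)}$ with $a\ge0$.
\item[$E_3$:] $\pa{K_1,K_1,K_n\cup K_1,K_m}$ and $\pa{K_1,K_1,K_n\cup K_1,K_m}^+$.
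\item[$E_4$:] $\pa{K_m,I_s,I_2,K_n}$ with $s\le2$.
\item[$E_5$:] Two disjoint cliques $A$ and $Z$, with disjoint non-empty subsets $A_1,\dots,A_k\subseteq A$ and $Z_1,\dots,Z_k\subseteq Z$. Each $A_i$ is complete to $Z_i$, and no other edge joins $A$ to $Z$.
\item[$E_6$:] $\pa{K_a,K_b,K_d,K_1\mid K_c}$, and the same graph with its ends made complete to each other.
\item[$E_7$:] $I_2\vee(K_n\cup I_t)$, $\pa{K_1,K_1,K_n\cup I_t,K_1}$ and $\pa{K_n,K_1,I_t,K_1}$, with $t\ge0$.
\item[$E_8$:] $\pa{K_n,I_2,I_t,K_1}$ with $t\ge0$.
\item[$E_9$:] $K_{p,q}$ and $K_{p,q}-e$, where $p,q\ge0$ and $e$ is an edge.
\end{description}
Let $E$ be the union of $\EU,E_2,\dots,E_9$. Every ear graph is in $\EU$. If $W,X,Y,Z$ are non-null cliques, then $\pa{W,X,Y,Z}$, $\pa{W,X,Y,Z}^+$ and $(W\cup X)\vee(Y\cup Z)$ are in $E_5$.

It is convenient to regroup $E_2,\dots,E_9$ into the seven \emph{shapes} of Table~\ref{tab:shapes}. The \emph{blocks} of a shape are the complete and edgeless graphs named in its formula, together with $T$ in $S_3$ and the apex in $S_7$.

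\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Shape & Graph & Conditions & Result of deleting a block\\
\hline
$S_1$ & any graph in $E_5$ & & \\
$S_2$ & $\pa{K_a,K_b,K_d,K_1\mid K_c}$ & & $\EU$; $\EU$; $\EU$; $\EU$; $S_1$\\
$S_3$ & $\pa{K_1,K_1,K_1,K_1\mid T}$ & $T$ a non-null ear graph & $\EU$; $\EU$; $\EU$; $\EU$; $S_1$\\
$S_4$ & $I_s\vee(K_n\cup I_t)$ & $n=1$ or $s\le2$ & $\EU$; $E_9$; $\EU$\\
$S_5$ & $\pa{K_m,I_s,I_t,K_n}$ & $m=1$ or $s\le2$, and & $S_4$; $\EU$; $\EU$; $S_4$\\
 & & $n=1$ or $t\le2$ & \\
$S_6$ & $\pa{K_1,K_1,K_n\cup I_t,K_m}$ & $m=1$ or $t=1$ & $S_4$ or $S_1$; $\EU$; $S_5$; $S_1$; $\EU$\\
$S_7$ & $\pa{K_1,K_1,K_n\cup K_1,K_m}^+$ & & $S_1$; $\EU$; $S_1$; $S_1$; $S_4$; $S_6$\\
\hline
\end{tabular}
\caption{The seven shapes. Blocks are listed from left to right, with the apex last.}\label{tab:shapes}
\end{table}

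\begin{observation}\label{obs:shapes}
A graph is in $E$ if and only if it is in $\EU$ or has one of the shapes $S_1,\dots,S_7$.
\end{observation}
\begin{proof}
We have $S_1=E_5$, $S_2\cup S_3\subseteq E_2\cup E_6$, $S_4\subseteq E_1\cup E_7\cup E_9$ and $S_6\cup S_7\subseteq E_3\cup E_7$. A graph of shape $S_5$ is in $E_4\cup E_5$ if $s,t\le2$, and in $E_9$ if $m=n=1$. Otherwise, up to reversal, $n=1$ and $s\le2$, and it is in $E_7\cup E_8$.

Conversely, the second form of $E_6$ lies in $E_5$, and the cases $t=0$ of $E_7,E_8$ lie in $\EU\cup E_5$. A graph in $E_9$ has shape $S_4$ or $S_5$ if $p,q\ge2$, and is in $\EU$ otherwise. All other formulas are instances of those in the table.
\end{proof}

\begin{lemma}\label{lem:hereditary}
The classes $\EU$ and $E$ are closed under taking induced subgraphs.
\end{lemma}
\begin{proof}
We delete one vertex $v$. A graph in $E_1$ stays in $E_1$ unless $v$ is the centre, in which case an ear graph and some cliques remain. A graph of shape $S_1$ keeps its shape or becomes a union of at most two cliques. The other shapes are preserved if the block of $v$ has a second vertex. If it does not, Table~\ref{tab:shapes} gives the result.
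\end{proof}

\section{The forbidden induced subgraphs $F_1$ to $F_{15}$}\label{sec:forbidden}
The forbidden graphs are
\begin{align*}
F_1&=\pa{I_2,K_1,K_1,K_1}, & F_6&=C_5, & F_{11}&=\pa{K_2,K_1,K_1,K_2\mid K_1},\\
F_2&=P_5, & F_7&=C_4\cup K_1, & F_{12}&=\pa{K_2,K_1,K_2\cup K_1,K_1},\\
F_3&=P_4\cup K_1, & F_8&=C_4\vee K_1, & F_{13}&=\pa{K_1,K_1,K_2\cup K_2,K_1},\\
F_4&=P_4\vee K_1, & F_9&=K_1\vee(P_3\cup P_3), & F_{14}&=I_2\vee(K_2\cup K_2\cup K_1),\\
F_5&=K_2\vee I_3, & F_{10}&=\pa{K_2,K_1,K_1,K_1\mid I_2}, & F_{15}&=\pa{K_2,K_1,I_2,K_1}^+.
\end{align*}
The graphs $F_1,F_2,F_3,F_6,F_7$ have clique number $2$, and the others have clique number $3$.

\begin{proposition}\label{prop:bob}
Bob wins $g_B$ on each $F_i$ with $\omega(F_i)$ colours.
\end{proposition}
\begin{proof}
Bob wins once the partial colouring has no proper extension. He has two tactics.
\begin{enumerate}[(A)]
\item Suppose that Alice is to move, the uncoloured vertices form a $P_4$ or $C_4$, and exactly the same two colours are available at each. Bob answers her move with the other colour, at distance two in this path or cycle, and wins.
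\item With three colours, call two non-adjacent vertices \emph{tied} if they have two adjacent common neighbours. Tied vertices must receive the same colour. If one is coloured, and the other is uncoloured and sees at most one colour, then Bob wins if it is his move. So when Bob colours one of them while the other and all its neighbours are uncoloured, Alice is \emph{forced} to copy the colour onto the other.
\end{enumerate}
We denote vertices of $W,X,Y,Z,T$ by the corresponding small letters, with a prime for a second vertex. The colours are red, green and, if there are three, blue.
\begin{description}
\item[$F_1$:] Bob colours $w$ red. If Alice colours $x$, he colours $z$ red. If she colours $w'$, he colours $y$ green. Otherwise he colours $w'$ green. In each case $x$ or $y$ is blocked.
\item[$F_2$:] Bob colours the middle vertex red. After Alice has played on one side of it, he colours the last vertex on the other side green.
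\item[$F_3,F_4,F_7,F_8$:] Bob colours the vertex of $K_1$ and wins by (A).
\item[$F_5$:] Bob colours a vertex of $I_3$. Alice is forced at both of the others.
\item[$F_6$:] There is no proper $2$-colouring.
\item[$F_9$:] Bob colours an end of one $P_3$ red and then an end of the other green, forcing Alice each time. Blue on a middle vertex then blocks the dominating vertex.
\item[$F_{10}$:] Bob colours $t$ red, forcing $t'$, and then $w$ green. Now $x$ must become blue and $y$ green. If Alice plays at $w'$ or $x$, he colours $z$ green. Otherwise he colours $w'$ blue.
\item[$F_{11}$:] Bob colours $t$ red, and by symmetry Alice plays at $w$ or $x$. If she uses red, he colours $z$ red and wins by (A). Otherwise her move determines the colour that $y$ must receive, and he puts that colour on $z$.
\item[$F_{12},F_{13},F_{14}$:] Some vertex $x$ has neighbourhood $K_2\cup K_2\cup K_1$, and the seventh vertex $z$ is tied to $x$. Bob colours the $K_1$ of this neighbourhood red. If Alice plays at $x$ or $z$, he wins by (B). If she uses green or blue in one $K_2$, he puts the third colour in the same $K_2$ and blocks $x$. If she uses red there, he uses red in the other $K_2$ and wins by (A).
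\item[$F_{15}$:] Bob colours $y$ red, forcing $y'$. He then colours $w$ red and wins by (A).\qedhere
\end{description}
\end{proof}

\section{Joins and traces}\label{sec:decomposition}
In this section and the next, $G$ contains none of $F_1,\dots,F_{15}$. A label such as $(F_5)$ names the graph that would appear if the assertion before it failed.

In a $C_4$-free join, one side is a clique. Thus Theorem~\ref{thm:seinsche} yields the fact, due to \citet{wolk}, that a non-null connected graph without $P_4$ and $C_4$ has a dominating vertex.

\begin{lemma}\label{lem:join}
\begin{enumerate}[(a)]
\item The common neighbours of two adjacent vertices form an ear graph.
\item Let $X$ be complete to $Y$, where neither set is a clique. Then all components of $X$ and of $Y$ are cliques. If $X$ contains an edge, then $Y$ has exactly two components.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The common neighbourhood contains no $P_4$, $C_4$ or $I_3$ $(F_4,F_8,F_5)$. Delete its dominating vertices. What remains has no dominating vertex, so it is null or disconnected. In the latter case it is a union of two cliques, since it has no $I_3$.

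(b) Neither set contains a $P_3$, because $P_3\vee I_2=F_8$. An edge of $X$ and three components of $Y$ would give $F_5$.
\end{proof}

The \emph{trace} of a vertex $v$ on an induced path $p_1p_2p_3p_4$ not containing $v$ is the set of all $i$ such that $v$ is adjacent to $p_i$. We write it as a string of digits. The traces $\emptyset$, $1$, $2$, $14$ and $1234$ give $F_3$, $F_2$, $F_1$, $F_6$ and $F_4$, respectively, and $4$ and $3$ are mirror images of $1$ and $2$. This proves the following.

\begin{observation}\label{obs:trace}
Every trace is one of \ $12,\ 123,\ 124;\quad 34,\ 234,\ 134;\quad 23;\quad 13,\ 24$.
\end{observation}

A vertex with trace $13$ or $24$ forms with the path a \emph{dragon}, that is, a copy of $\pa{K_1,K_1,I_2,K_1}$.

\section{Case distinctions}\label{sec:cases}
We prove that $G\in E$ in three cases: $G$ has no $P_4$, it has a $P_4$ but no dragon, or it has a dragon.

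\begin{lemma}\label{lem:cograph}
If $G$ contains no $P_4$, then it is in $\EU$ or has shape $S_1$ or $S_4$.
\end{lemma}
\begin{proof}
Suppose first that $G$ has no $C_4$. Each component $C$ has a dominating vertex $x$, and at most one component of $C-x$ is not a clique $(F_9)$. Such a component has a dominating vertex $y$ of its own, so it is an ear graph by Lemma~\ref{lem:join}(a) applied to $xy$. Hence $G\in\EU$.

If $G$ has a $C_4$, then it is connected $(F_7)$ and has no dominating vertex $(F_8)$. So $G=X\vee Y$, where neither side is a clique, and Lemma~\ref{lem:join}(b) applies. If both sides have two components, then $G$ has shape $S_1$. Otherwise we may assume that $Y$ has at least three. Then $X=I_s$, and $Y=K_n\cup I_t$ $(F_{14})$, with $s=2$ if $n\ge2$. This is shape $S_4$.
\end{proof}

\begin{lemma}\label{lem:nodragon}
If $G$ contains a $P_4$ but no dragon, then it has shape $S_1$, $S_2$ or $S_3$.
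\end{lemma}
\begin{proof}
The traces $13$ and $24$ now occur on no path. Fix an induced path $p_1p_2p_3p_4$. Let $A$ consist of $p_1,p_2$ and the vertices with trace $12$, $123$ or $124$. Let $Z$ consist of $p_3,p_4$ and those with trace $34$, $234$ or $134$. The remaining vertices have trace $23$ and form a set $T$.

\emph{The sets $A$ and $Z$ are cliques.} Suppose that $q,q'\in A$ are non-adjacent; then neither is on the path. If $q$ has trace $123$, then $q'$ has trace $1$, $13$ or $14$ on $p_1qp_3p_4$, which is impossible. So neither has trace $123$. If $q$ has trace $12$, then $q'$ has trace $2$ or $24$ on $qp_2p_3p_4$, also impossible. So both have trace $124$. But then $q'$ has trace $13$ on $p_1qp_4p_3$. The argument for $Z$ is symmetric.

\emph{The graph $G-T$ is in $E_5$.} Suppose that $a,a'\in A$ have a common neighbour $z\in Z$, and that $z'\in Z$ is adjacent to $a'$ but not to $a$. Choose $z''\in\{p_3,p_4\}$ non-adjacent to $a'$. Then $a,a',z',z''$ form a $P_4$ or $C_4$ in the neighbourhood of $z$, giving $F_4$ or $F_8$. Hence any two vertices of $A$ have equal or disjoint neighbourhoods in $Z$, as required.

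If $T$ is empty, then $G$ has shape $S_1$. Otherwise use the notation of $E_5$ with $p_2\in A_1$ and $p_3\in Z_1$, and put $A'=A\setminus A_1$ and $Z'=Z\setminus Z_1$. Note that $A_1$ is the set of neighbours of $p_3$ in $A$. Let $t\in T$. It is adjacent to each $q\in A_1$, or it would have trace $3$ on $p_1qp_3p_4$. It is adjacent to no $q\in A'$, or $p_1qtp_3$ and $p_2$ would form $F_4$. Likewise $t$ is complete to $Z_1$ and anticomplete to $Z'$.

Suppose that an edge joins $A'$ to $Z'$. Since $p_1p_4$ is not an edge, up to symmetry some $r\in Z'$ has a non-neighbour $q\in A'$ and a neighbour $q'\in A'$. Then $qq'rp_3t$ is a $P_5$. We conclude that
\[
G=\pa{A',A_1,Z_1,Z'\mid T}.
\]
One end is a single vertex $(F_{11})$, so $G$ has shape $S_2$ if $T$ is a clique. If $T$ is not a clique, then both ends are single vertices $(F_{10})$. So are both inner parts, since each is complete to an $I_3$ $(F_5)$. Then $G$ has shape $S_3$ by Lemma~\ref{lem:join}(a).
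\end{proof}

\begin{lemma}\label{lem:dragon}
If $G$ contains a dragon, then it has shape $S_5$, $S_6$ or $S_7$.
\end{lemma}
\begin{proof}
Let $p_3'$ have trace $24$ on $p_1p_2p_3p_4$. Let $Y$ be the set of vertices adjacent to $p_2$ and $p_4$ but not to $p_1$. It contains $p_3$ and $p_3'$, so by Lemma~\ref{lem:join}(b) it is a disjoint union of at least two cliques.

Suppose that $v\notin Y$ has a neighbour $y$ and a non-neighbour $y'$ in $Y$. We can choose them in different components of $Y$. The traces of $v$ on $p_1p_2yp_4$ and $p_1p_2y'p_4$ differ only in the digit $3$, so they are $234$ and $24$, or $123$ and $12$. In the first case $v\in Y$, and in the second $p_1vyp_4y'$ is a $P_5$. Hence the vertices outside $Y$ split into a set $N\ni p_2,p_4$ complete to $Y$ and a set $W\ni p_1$ anticomplete to $Y$. By Lemma~\ref{lem:join}(b), the components of $N$ are cliques.

A vertex $w\in W\setminus\{p_1\}$ has trace $12$, $24$ or $124$. Trace $24$ would put it in $Y$, and with trace $124$ the vertices $p_3,p_3',p_4,w,p_1$ would form $F_1$. So its trace is $12$. It follows that $W$ is a clique, since a non-neighbour of $w$ in $W$ would have trace $2$ on $wp_2p_3p_4$. Moreover, each $x\in N$ is complete or anticomplete to $W$: a neighbour and a non-neighbour in $W$ would form $F_1$ with $p_3,p_3',x$.

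Split the component of $p_4$ in $N$ into the set $C$ of vertices complete to $W$ and the set $Z\ni p_4$ of those anticomplete to $W$. Let $X\ni p_2$ be the rest of $N$. Each $x\in X$ is complete to $W$, or the cycle $xp_3p_4p_3'$ and $p_1$ would form $F_7$. Thus
\[
G-C=\pa{W,X,Y,Z},
\]
and $C$ is complete to $W,Y,Z$ and anticomplete to $X$. It remains to bound the sizes.
\begin{enumerate}[(1)]
\item $X\cup C$ is stable, being complete to $\{p_1,p_3,p_3'\}$ $(F_5)$. In particular $|C|\le1$.
\item At most one component of $W\cup Y$ contains an edge ($F_{12}$ or $F_{13}$, using $p_2$ and $p_4$).
\item If $|C|+|Z|\ge2$, then $Y$ has two components. If $Y$ contains an edge, then $N$ has two components, so $|X|=1$. If $|W|\ge2$, then $|X|\le2$. (In each case $F_5$ would appear otherwise.)
\end{enumerate}
If $C$ is empty, these facts say that $G$ has shape $S_5$ when $Y$ is stable, and shape $S_6$ when it is not. Let $C=\{c\}$. Then $Y=K_n\cup K_1$ by (2) and (3), and $|W|=1$ $(F_{15})$. Also $|X|=1$, since two vertices of $X$ would form $F_1$ with $p_1,c,p_4$. So $G$ has shape $S_7$.
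\end{proof}

\section{A strategy for Alice on $E$}\label{sec:alice}
\subsection{Preparations}
We need two properties of $E$, one for moves in which Bob repeats a colour and one for moves in which he introduces a new one.

\begin{observation}\label{obs:dominating}
A graph in $E\setminus\EU$ has no dominating vertex.
\end{observation}
\begin{proof}
Among the shapes, only $S_4$ with $s=1$ and $S_1$ admit a dominating vertex. The former lies in $E_1$. In the latter, a dominating vertex in $A_1$, say, forces $Z=Z_1$. The graph is then the ear graph $A_1\vee((A\setminus A_1)\cup Z)$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $G\in E$ and $M$ is a maximal stable set of $G$ with $|M|\ne2$, then $G-M\in\EU$.
\end{lemma}
\begin{proof}
We may assume that $G\notin\EU$, so $|M|\ge3$ by Observation~\ref{obs:dominating}. Hence $M$ contains no vertex whose non-neighbours form a clique. This excludes $S_1$.

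In $S_2$ and $S_3$, the set $M$ avoids the inner parts, so by maximality it contains the fourth part. In $S_4$ and $S_5$, it meets $I_s$ or $I_t$, and so contains one of them. By Table~\ref{tab:shapes}, deleting any of these blocks already leaves a graph in $\EU$.

In $S_6$ and $S_7$, the set $M$ lies in the first and third parts, so it contains all their vertices outside $K_n$. Then $G-M$ is a subgraph of the ear graph $K_n\vee(K_1\cup K_{m+1})$.
\end{proof}

A \emph{partner} of a vertex $v$ in $G$ is a non-neighbour $u\ne v$ with $\omega(G-u-v)<\omega(G)$.

\begin{lemma}\label{lem:partner}
Let $G\in E\setminus\EU$. A vertex $v$ of $G$ has a partner unless
\begin{enumerate}[(a)]
\item $G$ is $K_{p,q}$ or $K_{p,q}-e$ with $p,q\ge2$, or
\item $G=\pa{K_n,I_s,I_2,K_n}$ with $n\ge2$ and $s\le2$, and $v$ lies in the third part.
\end{enumerate}
\end{lemma}
\begin{proof}
By Observation~\ref{obs:dominating}, $v$ has a non-neighbour. This is a partner if $v$ lies in all maximum cliques, so assume that it does not. In shape $S_1$, take a proper colouring with $\omega(G)$ colours (Theorem~\ref{thm:konig}). The class of $v$ has at most two vertices and meets every maximum clique, so it consists of $v$ and a partner.

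Suppose next that some clique $Q$ lies in all maximum cliques, and that its common neighbourhood is the disjoint union of two possibly null cliques $L,L'$. Then every maximum clique is $Q\vee L$ or $Q\vee L'$, and $v\notin Q$. A non-neighbour of $v$ in $Q$ is a partner. If there is none, then $v\in L$, say. The clique $Q\vee L'$ is then maximum, so $L'$ is non-null, and any of its vertices is a partner. We can take for $Q$
\begin{itemize}
\item $K_b$ in $S_2$;
\item the two inner vertices together with $K_a$ in $S_3$, where $T=K_a\vee(K_b\cup K_c)$;
\item $K_n$ in $S_4$ and $S_6$, if $n\ge2$;
\item the larger end in $S_5$, if $m\ne n$;
\item $K_m$ together with the apex in $S_7$.
\end{itemize}
For $n=1$, shape $S_4$ falls under (a) and shape $S_6$ is an instance of $S_5$. This leaves $S_5$ with $m=n$, which falls under (a) if $n=1$. If $n\ge2$, then $s,t\le2$, and each maximum clique is an end together with one vertex of the adjacent inner part. So if $v$ lies in an end, or is alone in its inner part, any vertex of the far end is a partner. Otherwise (b) holds, up to reversal.
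\end{proof}

\subsection{The endgames}
In a position of the game, the \emph{uncoloured graph} is the subgraph formed by the uncoloured vertices. A colour is \emph{fresh} if it has not been used. The position is \emph{settled} if each component $C$ of the uncoloured graph is in $E_1$ and has a set $\Phi_C$ of $\omega(C)$ colours available at all its vertices. Other colours may be available too.

\begin{lemma}\label{lem:settled}
Alice wins from a settled position, whoever is to move.
\end{lemma}
\begin{proof}
Fix the components $C$ and the sets $\Phi_C$ of the given position. An ear graph with a zero parameter is a union of cliques. So we can write each $C$ in the form of $E_1$ with $H_0=K_a\vee(K_b\cup K_c)$, where either $a,b,c\ge1$ or $a=b=c=0$. Only the centre and the vertices of $K_a$ can ever be blocked: the neighbours in $C$ of any other vertex form a clique, so there are fewer than $\omega(C)$ of them. Until all centres and all the cliques $K_a$ are coloured, Alice plays as follows.
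\begin{enumerate}
\item If Bob has just put a colour of $\Phi_C$ on one of the cliques $K_b,K_c$ of $C$, and the other has an uncoloured vertex, she copies the colour there.
\item Otherwise she colours a centre, preferring that of the component in which Bob has just played. If all centres are coloured, she colours a vertex of some $K_a$.
\end{enumerate}
Consider one component $C$, and count only colours of $\Phi_C$. As long as $K_b$ and $K_c$ both have uncoloured vertices, they carry the same colours before each of Bob's moves. Since they have the same neighbours outside $K_b\cup K_c$, rule~1 is legal. It also keeps their colour sets nested, so together they carry at most $h=\max\{b,c\}$ colours. A vertex of $K_a$ therefore sees at most $a+h<\omega(C)$ colours.

While the centre is uncoloured, rule~2 ensures that at most one vertex of $C$ outside $K_b\cup K_c$ is coloured. So the centre sees at most $1+h$ colours. This is less than $\omega(C)$ unless $C=K_1$, in which case it sees none. Hence no vertex is ever blocked.
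\end{proof}

\begin{lemma}\label{lem:exceptions}
Suppose that the uncoloured graph $H$ and its vertex $v$ are as in (a) or (b) of Lemma~\ref{lem:partner}, and that at least $\omega(H)$ colours are fresh. If Bob gives $v$ a fresh colour $\alpha$, then Alice wins.
\end{lemma}
\begin{proof}
(a) Alice gives a second fresh colour $\beta$ to a vertex $u$ on the other side of the bipartition. If an edge is missing, she chooses $u$ so that both or neither of $u,v$ are its ends. Every uncoloured vertex on the side of $u$ is now adjacent to $v$, and vice versa. So $\alpha$ stays available on the side of $v$, and $\beta$ on the side of $u$, for the rest of the game.

(b) Write $H=\pa{W,X,Y,Z}$, and let $\Phi\ni\alpha$ be a set of $n+1$ colours that were fresh. Alice gives $\alpha$ to the other vertex of $Y$. The uncoloured components are now $Z$ and $W\vee X$, with clique numbers $n$ and $n+1$. The $n\ge2$ colours of $\Phi\setminus\{\alpha\}$ are available throughout, and $\alpha$ is available on $W$. We show that the next round settles the position, so that Lemma~\ref{lem:settled} applies.

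If Bob puts $\alpha$ on $W$, the position is settled. If he puts $\beta\in\Phi$ on $X$, Alice gives $\beta$ to the other vertex of $X$, if there is one. The position is then settled, with the set $\Phi\setminus\{\beta\}$ for $W$. Any other move of his uses a colour outside $\Phi$, or lies in $W$ or $Z$. In the latter case it costs its component at most one colour and lowers its clique number by one. Alice then settles the position by putting $\alpha$ on $W$, which still has an uncoloured vertex because $n\ge2$.
\end{proof}

\subsection{The strategy}
\begin{proposition}\label{prop:alice}
Alice wins $g_B$ on every $G\in E$ with any number $k\ge\omega(G)$ of colours.
\end{proposition}
\begin{proof}
Let $H$ denote the current uncoloured graph, which is in $E$ by Lemma~\ref{lem:hereditary}. Until an endgame is reached, Alice ensures that before each of Bob's moves
\begin{equation}\label{eq:invariant}
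\text{at least $\omega(H)$ colours are fresh, and every colour class has even size.}\tag{$*$}
\end{equation}
This is true at the start. If $H\in\EU$, the position is settled and she wins by Lemma~\ref{lem:settled}. So let $H\notin\EU$, and let Bob give the colour $\alpha$ to a vertex $v$.

\emph{Suppose that $\alpha$ was fresh.} If $v$ has a partner in $H$, Alice gives $\alpha$ to that partner. One fresh colour is spent and the clique number drops, so \eqref{eq:invariant} is restored. If $v$ has no partner, she wins by Lemmas~\ref{lem:partner} and~\ref{lem:exceptions}.

\emph{Suppose that $\alpha$ was not fresh.} If $\alpha$ is still available at some vertex, Alice uses it there and restores \eqref{eq:invariant}. Otherwise the class $M$ of $\alpha$ is a maximal stable set in the subgraph of $G$ formed by $M$ and $H-v$. This subgraph is in $E$ and $|M|$ is odd, so $H-v\in\EU$ by Lemma~\ref{lem:stable}. Bob's move spent no fresh colour. The position is therefore settled, and Alice wins by Lemma~\ref{lem:settled}.
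\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further work}\label{sec:further}
\citet{AL} ask for characterisations of game-perfectness in the two versions of the game in which Alice may pass. \citet{AF} give them for line graphs. In our proof, Lemma~\ref{lem:stable} is needed only when Alice cannot repeat a colour and must nevertheless move. If she may pass, this difficulty disappears, whereas the question of partners remains.

\begin{problem}
In a graph that is game-perfect for a version in which Alice may pass, which vertices can fail to have a partner?
\end{problem}

\end{document}
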